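\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Recursion operators of Bakirov-type systems:
a classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We find all rational recursion operators, with local or nonlocal
coefficients, of the systems $u_t = a u_n + K(v,v_1,\dotsc)$,
$v_t = b v_n$ with polynomial $K$ and $ab(a-b) \neq 0$. This proves
Sakovich's conjecture that the Ibragimov--Shabat system has no
nontrivial operator of this kind, and proves Sergyeyev's similar
conjecture on the Foursov--Burgers system outside an explicit
countable set of parameters, on which it fails. The
Ibragimov--Shabat hierarchy is nevertheless generated by a
hereditary integral operator, which we give in closed form.
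\end{abstract}

\section{Introduction}

This paper settles a conjecture made in \cite{Sak03} on recursion
operators of one triangular evolution system. We do so by
determining the recursion operators of all the systems
\begin{equation}
\label{sys}
u_t = a u_n + K ( v, v_1, \dotsc , v_l ) , \qquad v_t = b v_n ,
\end{equation}
where $u_i$ and $v_i$ are the $i$th $x$-derivatives of $u$ and $v$,
$n \geq 2$, $a$ and $b$ are nonzero complex numbers, and $K$ is any
polynomial with constant coefficients. We assume that $a \neq b$,
except at the end of Section~\ref{sB}.

A formal recursion operator of \eqref{sys} is a $2 \times 2$ matrix
$R$ of formal series in descending powers of $D = D_x$ such that
\begin{equation}
\label{rec}
D_t (R) = [ F , R ] , \qquad
F =
\begin{pmatrix}
a D^n & K_* \\ 0 & b D^n
\end{pmatrix}
,
\end{equation}
where $D_x$ and $D_t$ are the total derivatives and $K_*$ is the
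Fr\'echet derivative of $K$. We take the coefficients of the series
in an arbitrary field $\mathcal{F}$ which contains the rational
functions of $x,t,u_i,v_i$, and to which $D$ and $D_t$ extend as
commuting derivations. Explicit dependence on $x$ and $t$, and on
any nonlocal variables, is thus allowed. We write
\begin{equation}
\label{const}
k = \{ c \in \mathcal{F} : D c = 0 \} , \qquad
k_0 = \{ c \in k : D_t c = 0 \} .
\end{equation}
For local coefficients, $k_0 = \mathbb{C}$.

A scalar series is rational if it is a quotient of two differential
operators. The rational series form a skew field, and finitely many
of them have a common denominator on either side \cite{CDK1}. A
matrix $R$ has rational entries if and only if
\begin{equation}
\label{quo}
R = M N^{-1}
\end{equation}
for some matrix differential operators $M$ and $N$ \cite{CDK2}. By
a \emph{recursion operator} we mean a solution of \eqref{rec} of the
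form \eqref{quo}. The multiples of the unit matrix by elements of
$k_0$ are called constant.

Systems of the form \eqref{sys} are a standard test for notions of
integrability. Their symmetries were studied in
\cite{Bak,BSW1,BSW2,KS}, and formal recursion operators were found
for them in \cite{Bil,Ser01}. The existence of operators
\eqref{quo} has been doubted in several cases
\cite{Sak03,Ser08,Sak23}, but we know of no proof of nonexistence,
even for a single system. Our main result, stated precisely at the
end of Section~\ref{sC}, is the following. Unless \eqref{sys} is
linearized by a differential substitution, its recursion operators
are either the constants or the rational functions of one explicit
operator, and the choice between these two cases is decided by a
root of unity. Sections \ref{sR}--\ref{sC} contain the proof,
Section~\ref{sD} extends the result to other definitions of a
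recursion operator, and Sections \ref{sB}, \ref{sF} and \ref{sI}
treat the systems of Bakirov, Foursov and Ibragimov--Shabat.

\section{Rank of an operator} \label{sR}

We need a test of rationality which does not refer to the unknown
numerator and denominator. For a scalar series $A$, let $\res A$ be
its coefficient at $D^{-1}$, and let $\rank A$ be the rank of the
infinite matrix
\begin{equation}
\label{han}
h_{ij} (A) = \res \left( D^i A D^j \right) , \qquad
i, j = 0, 1, 2, \dotsc .
\end{equation}
If $N = \sum_i c_i D^i$ is a differential operator, then
$\res ( N A D^j ) = \sum_i c_i h_{ij} (A)$. The linear relations
between the rows of \eqref{han} therefore correspond to those $N$
for which $NA$ is a differential operator. If the rank is finite,
such an $N \neq 0$ exists, and $A$ is rational. Conversely, let $NA$
be a differential operator, with $N \neq 0$ of order $p$. Then so is
every $D^i N A$, hence row $i+p$ is a combination of the preceding
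rows, and $\rank A \leq p$. We obtain:
\begin{itemize}
\item[(I)] \emph{A series is rational if and only if its rank is
finite.}
\end{itemize}
For constant coefficients this is Kronecker's criterion \cite{Gan}.
Since the rank is determined by minors, rationality does not depend
on the field in which the coefficients are considered.

Distinct monomials in $x, v, v_1, \dotsc$ are linearly independent
over $\mathbb{C}$, which is the kernel of $D$ in the field
$\mathbb{C}(x,v,v_1,\dotsc)$. Their Wronskians are therefore
nonzero, and they remain independent over $k$. Thus
$k[x,v,v_1,\dotsc]$ is a polynomial ring. If a rational $A$ has
coefficients in this ring, then all minors of \eqref{han} of order
above $\rank A$ vanish identically in $x, v, v_1, \dotsc$.

Let us give the weights $-1$, $i$, $1$ to $x$, $v_i$, $D$,
respectively. If $A$ is homogeneous of weight $w$, then $h_{ij}(A)$
is homogeneous of weight $w+i+j+1$. Suppose that the weights of the
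terms of a rational $A$ are bounded above, and let $A'$ be its
component of highest weight. A minor of $h(A')$ is the component of
highest possible weight of the same minor of $h(A)$, so that
$\rank A' \leq \rank A$. Then $A - A'$ is rational, and we can
repeat the argument. The same reasoning works for the total degree
in $v, v_1, \dotsc$, which $h_{ij}$ preserves. It also works for the
degree in $x$, because $h_{ij} ( x^p A_p + \dotsb + A_0 )$, with all
$A_q$ free of $x$, equals $x^p h_{ij} (A_p)$ up to lower powers of
$x$. Consequently:
\begin{itemize}
\item[(II)] \emph{Let a rational series have coefficients in
$k[x,v,v_1,\dotsc]$. If its weight is bounded above, all its weight
components are rational. If its degree in $v,v_1,\dotsc$ is bounded,
all its homogeneous components are rational. If its degree in $x$ is
bounded, the coefficient of each power of $x$ is rational.}
\end{itemize}

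\section{Formal recursion operators} \label{sS}

We use the Gel'fand--Dikii symbolic method, which was applied to
symmetries of \eqref{sys} in \cite{BSW1,BSW2} and to formal
recursion operators in \cite{MN}. The symbol of
$v_{i_1} \dotsm v_{i_s} D^j$ is
$\xi_1^{i_1} \dotsm \xi_s^{i_s} \eta^j$, averaged over the
permutations of $\xi_1, \dotsc, \xi_s$; coefficients from $k[x]$
stay on the left. We denote symbols by a hat and put
\begin{equation}
\label{G}
\zeta = \xi_1 + \dotsb + \xi_s + \eta , \qquad
G_s = b \left( \xi_1^n + \dotsb + \xi_s^n + \eta^n \right)
- a \zeta^n .
\end{equation}
For an operator of degree $s$ in $v$ with no explicit $x$ and $t$,
multiplication by $D$ on the left, multiplication by $D$ on the
right, and $D_t$ multiply the symbol by $\zeta$, $\eta$ and
$b \sum \xi_i^n$, respectively. A rational function whose
denominator has a constant leading coefficient in $\eta$ is read as
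its expansion in descending powers of $\eta$. Note that $G_s$
contains the terms $(b-a) \eta^n$ and $(b-a) \xi_i^n$.

Let $L_s$ be the symbol of the part of $K_*$ of degree $s \geq 0$ in
$v$. It is a polynomial, symmetric in all its $s+1$ arguments. The
finite sum
\begin{equation}
\label{th}
\theta = \sum_s \theta_s , \qquad \hat\theta_s = L_s / G_s
\end{equation}
satisfies $D_t (\theta) = a D^n \theta - b \theta D^n + K_*$. In
other words,
\begin{equation}
\label{T}
D_t (T) = F T - T F_0 , \qquad
T =
\begin{pmatrix}
1 & \theta \\ 0 & 1
\end{pmatrix}
, \qquad
F_0 = \diag ( a D^n , b D^n ) ,
\end{equation}
which is the formal diagonalization of \cite{MSY,Ser01}. Hence
$R = T S T^{-1}$ solves \eqref{rec} if and only if
$D_t (S) = [ F_0 , S ]$. If an off-diagonal entry of $S$ were
nonzero, the corresponding entry of $[F_0,S]$ would have order
higher by $n$, because $a \neq b$, whereas $D_t$ does not raise the
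order. Thus $S = \diag ( \alpha , \beta )$ and
\begin{gather}
R =
\begin{pmatrix}
\alpha & \theta \beta - \alpha \theta \\ 0 & \beta
\end{pmatrix}
, \label{R} \\
D_t (\alpha) = a [ D^n , \alpha ] , \qquad
D_t (\beta) = b [ D^n , \beta ] . \label{ab}
\end{gather}

For $\alpha = \sum \alpha_j D^j$, the first of the equations
\eqref{ab} reads
\begin{equation}
\label{al}
a n D \alpha_j = D_t \alpha_{j+n-1}
- a \sum_{i=2}^n \binom{n}{i} D^i \alpha_{j+i-1} .
\end{equation}
The ring $k[x]$ is closed under $D$, $D_t$ and integration in $x$,
and the right-hand side of \eqref{al} involves only indices greater
than $j$. By descending induction, all $\alpha_j$ belong to $k[x]$,
and so do the coefficients $\beta_j$ of $\beta$.

Now let $R$ be rational. Then $\alpha$ and $\beta$ are rational and,
by (II), so is every
\begin{equation}
\label{ds}
d_s = \theta_s \beta - \alpha \theta_s .
\end{equation}
It remains to find out what this implies for $\alpha$ and $\beta$.

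\section{Resonant poles} \label{sP}

Fix $s \geq 1$. We call a symbol regular if it is a polynomial over
$k$ in $\xi_1, \dotsc, \xi_s$, $\eta^{\pm 1}$, $\zeta^{\pm 1}$. An
operator with a regular symbol is a finite linear combination of the
operators $D^i \circ v_{i_1} \dotsm v_{i_s} D^j$, $i,j \in
\mathbb{Z}$, and is therefore rational. Let us show that any other
pole coming from $G_s$ destroys rationality.

Let $A$ have the symbol $E / \Delta$, written in lowest terms over
$k$, where $\Delta$ divides a power of $\eta \zeta G_s$. Suppose
that $\Delta$ has an irreducible factor $P$ which divides $G_s$ and
is not proportional to $\zeta$. We regard $\xi_2, \dotsc, \xi_s$ as
parameters and work over an algebraic closure $\Omega$ of
$k(\xi_2,\dotsc,\xi_s)$. The polynomials $E$ and $\Delta$ remain
coprime in $\Omega [ \xi_1 , \eta ]$, since the leading coefficient
of $\Delta$ in $\eta$ is constant and their resultant in $\eta$ is
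nonzero. Let $\Gamma$ be an irreducible component of the curve $P=0$
in the $(\xi_1,\eta)$-plane.

None of the functions $\xi_1$, $\eta$, $\zeta$ is constant on
$\Gamma$. For the first two this follows from $a \neq b$. If
$\xi_1 + \eta = c$ on $\Gamma$, then $G_s = 0$ shows that
$\xi_1^n + (c - \xi_1)^n$ is constant, so that $n$ is odd and $c=0$.
For $s=1$ this makes $P$ proportional to $\zeta$. For $s \geq 2$ it
gives the false identity
$b ( \xi_2^n + \dotsb + \xi_s^n ) = a ( \xi_2 + \dotsb + \xi_s )^n$.

Consequently, for any $\nu$ we can choose points $(z_p,\eta_p)$,
$p = 1, \dotsc, \nu$, of $\Gamma$ at which $\zeta$ takes distinct
values $\zeta_p$ and
\begin{equation}
\label{pts}
E ( z_p , \eta_p ) \neq 0 , \qquad
\Delta ( \,\cdot\, , \eta_p ) \not\equiv 0 , \qquad
\Delta ( z_p , \eta_q ) \neq 0 \quad ( p \neq q ) .
\end{equation}
Indeed, when the points are chosen one after another, only finitely
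many points of $\Gamma$ are forbidden at each step.

The entry $h_{ij}(A)$ is a form of degree $s$ in $v,v_1,\dotsc$,
whose symbol is the coefficient of $\eta^{-1}$ in
$\zeta^i \hat A \eta^j$. The associated symmetric $s$-linear form is
a linear combination of $2^s$ values of the form itself, by the
polarization identity. Hence the matrix of these $s$-linear forms
has rank at most $2^s \rank A$, whatever their arguments are. As the
first argument we take the sequence $v_i = z_1^i + \dotsb +
z_\nu^i$, and as the others the sequences $v_i = \xi_2^i$, \dots,
$v_i = \xi_s^i$. The result is the matrix, in the monomial bases, of
the following bilinear form on polynomials:
\begin{equation}
\label{bil}
B ( f , g ) = \sum_{p=1}^{\nu} \res_\eta \left[
f ( z_p + \xi_2 + \dotsb + \xi_s + \eta ) \,
\frac{E ( z_p , \eta )}{\Delta ( z_p , \eta )} \, g ( \eta )
\right] ,
\end{equation}
where $\res_\eta$ is the sum of the residues at all finite poles.
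Take
\begin{equation}
\label{gq}
g_q ( \eta ) = ( \eta - \eta_q )^{-1}
\prod_{p=1}^{\nu} \Delta ( z_p , \eta ) ,
\end{equation}
which is a polynomial. For $g = g_q$, the terms of \eqref{bil} with
$p \neq q$ have no poles, and the term with $p = q$ has at most a
simple pole at $\eta_q$. Thus $B ( f , g_q ) = c_q f ( \zeta_q )$,
where $c_q \neq 0$ by \eqref{pts}. Since the $\zeta_q$ are distinct,
the rank of $B$ is at least $\nu$. As $\nu$ is arbitrary, $A$ has
infinite rank, and (I) gives:
\begin{itemize}
\item[(III)] \emph{Let the symbol of $A$ be a rational function over
$k$ whose denominator divides a power of $\eta \zeta G_s$. Then $A$
is rational if and only if its symbol is regular.}
\end{itemize}

We return to the rational operator $d_s$ \eqref{ds}. For a function
$f$ of $\xi_1, \dotsc, \xi_s, \eta$, put
$f^\sharp = \sum_{j \geq 0} \frac{1}{j!} ( \partial_\eta^j f )
\partial_x^j$. By the Leibniz rule, $(fg)^\sharp = f^\sharp
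g^\sharp$, and $f^\sharp$ commutes with multiplication by functions
free of $x$. The composition rule for series gives
\begin{equation}
\label{dsym}
\hat d_s = \hat\theta_s^\sharp \, \beta ( x , \eta )
- \hat\theta_s \, \alpha ( x , \zeta ) ,
\end{equation}
where $\beta ( x , \eta ) = \sum \beta_j \eta^j$ and
$\alpha ( x , \zeta ) = \sum \alpha_j \zeta^j$. The orders of
$\alpha$ and $\beta$ are finite, so their weights are bounded above
and each of their weight components is a finite sum of monomials.
Therefore each weight component of \eqref{dsym} is a polynomial in
$x$ whose coefficients are rational functions of the kind considered
in (III). By (II) and (III), all these coefficients are regular.
This means that $\hat d_s \in \mathcal{O}$, where $\mathcal{O}$ is
the ring of series, with weights bounded above, whose weight
components lie in $k [ x, \xi_1, \dotsc, \xi_s, \eta^{\pm 1},
\zeta^{\pm 1} ]$.

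From now on, $E / \Delta$ stands for $L_s / G_s$ in lowest terms. As
a factor of $G_s$, the polynomial $\Delta$ is homogeneous and has
complex coefficients. We define
\begin{equation}
\label{Q}
Q_s = \Delta \text{ with all factors } \zeta \text{ removed},
\end{equation}
normalized to be monic in $\eta$; in particular, $Q_s = 1$ if
$L_s = 0$. Suppose that $Q_s \neq 1$, and let $P$ be an irreducible
factor of $Q_s$ of multiplicity $\mu$. Applying $\Delta^\sharp$ to
\eqref{dsym}, we get
\begin{equation}
\label{key}
\Delta^\sharp \hat d_s = E^\sharp \beta - E \alpha
- \frac{E}{\Delta} \left( \Delta^\sharp - \Delta \right) \alpha .
\end{equation}
All the terms except the last one lie in $\mathcal{O}$, so
$E ( \Delta^\sharp - \Delta ) \alpha \in P^\mu \mathcal{O}$. The
ring $\mathcal{O} / P \mathcal{O}$ has no zero divisors, as one sees
from the components of highest weight, and $E \notin P \mathcal{O}$.
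Hence
\begin{equation}
\label{key2}
\left( \Delta^\sharp - \Delta \right) \alpha \in P^\mu \mathcal{O} .
\end{equation}
Assume that some weight component of $\alpha ( x , \zeta )$ depends
on $x$, and let $c x^i \zeta^j$, with $c \neq 0$ and $i \geq 1$, be
its term of highest degree in $x$. In the corresponding component of
\eqref{key2}, the coefficient of $x^{i-1}$ is
$i c \zeta^j \partial_\eta \Delta$. This is not divisible by
$P^\mu$, because $P$ depends on $\eta$. The contradiction shows that
$\alpha$ is free of $x$.

The partial derivative $\partial_x$ is a derivation of
$k(x,v,v_1,\dotsc)$ which commutes with $D$, so it takes rational
series to rational ones. Now $\partial_x d_s = \theta_s \,
\partial_x \beta$. If $\partial_x \beta \neq 0$, then
$\theta_s = ( \partial_x d_s ) ( \partial_x \beta )^{-1}$ is
rational, contrary to (III). Thus $\beta$ is free of $x$ as well,
and \eqref{ab} shows that all $\alpha_j$ and $\beta_j$ lie in $k_0$.
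The symbol \eqref{dsym} becomes
$( \beta(\eta) - \alpha(\zeta) ) E / \Delta$. It lies in
$\mathcal{O}$, so $\beta(\eta) - \alpha(\zeta) \in P^\mu
\mathcal{O}$ for each $P$. Separating the weights, we conclude:
\begin{itemize}
\item[(IV)] \emph{Let $R$ \eqref{R} be a recursion operator, and let
$Q_s \neq 1$ for some $s \geq 1$. Then $\alpha$ and $\beta$ have
coefficients in $k_0$, and $Q_s$ divides
$\beta_j \eta^j - \alpha_j \zeta^j$ in the ring of regular symbols
for every $j \in \mathbb{Z}$.}
\end{itemize}

\section{Rational recursion operators} \label{sC}

Suppose first that $Q_s = 1$ for all $s \geq 1$. Since
$G_0 = (b-a) \eta^n$, this says that every $\zeta^n L_s / G_s$,
$s \geq 0$, is a polynomial. These polynomials are symmetric, so
they are the symbols of the Fr\'echet derivative of a polynomial
$f ( v, v_1, \dotsc )$, and
\begin{equation}
\label{lin}
D_t f - a D^n f = D^n K .
\end{equation}
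Conversely, \eqref{lin} implies that $G_s$ divides $\zeta^n L_s$ for
all $s$. The relation \eqref{lin} means that $\tilde u = u_n - f$
satisfies $\tilde u_t = a \tilde u_n$. In this case $\theta$ is
rational, and so is $R$ \eqref{R} for any rational $\alpha$ and
$\beta$.

Now suppose that not all $Q_s$ are equal to $1$. Then (IV) with
$j=0$ gives $\alpha_0 = \beta_0$. Let $R$ be nonconstant, so that
$( \alpha_j , \beta_j ) \neq (0,0)$ for some $j \neq 0$. Since no
$Q_s$ has a factor $\eta$ or $\zeta$, both $\alpha_j$ and $\beta_j$
are nonzero, and every $Q_s$ is a product of distinct linear forms
$\zeta - \rho \eta$, up to a constant factor. Here $\rho \neq 1$,
because all factors of $G_s$ depend on $\eta$. On the hyperplane
$\zeta = \rho \eta$, with the coordinates $\xi_1, \dotsc, \xi_s$,
the polynomial $G_s$ is the sum of $b \sum \xi_i^n$ and a multiple
of $( \sum \xi_i )^n$. For $s \geq 2$ this cannot vanish
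identically. Therefore $Q_s = 1$ for $s \geq 2$, and $Q_1 \neq 1$.

Write $\xi = \xi_1$. We know that the roots $r$ of $Q_1 ( r , 1 )$
are simple and different from $0$ and $-1$. Since $L_1$ and $G_1$
are symmetric in $\xi$ and $\eta$, the set of these roots is
invariant under $r \mapsto 1/r$. Moreover, the multiplicity of
$\xi - \eta$ in a nonzero symmetric polynomial is even, so $r=1$ is
not a root. By (IV), every root satisfies
\begin{equation}
\label{root}
( 1 + r )^j = \beta_j / \alpha_j = ( 1 + 1/r )^j .
\end{equation}
Hence $r^j = 1$, and $| 1 + r |$ is the same for all the roots. The
unit circle meets a circle centred at $-1$ in at most two points,
which are complex conjugate. It follows that
\begin{equation}
\label{Q1}
Q_1 = \xi^2 - 2 \cos \varphi \; \xi \eta + \eta^2 , \qquad
r = e^{i \varphi} \text{ a root of unity of order } m \geq 3 .
\end{equation}

Conversely, let \eqref{Q1} hold, and let $Q_s = 1$ for $s \geq 2$.
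Put $\kappa = (1+r)^m = (1+1/r)^m$. Then $Q_1$ divides
$\kappa \eta^m - \zeta^m$, so that all the symbols
$( \kappa \eta^m - \zeta^m ) \hat\theta_s$ are regular, and
\begin{equation}
\label{gen}
\mathcal{R} = T \diag ( D^m , \kappa D^m ) \, T^{-1} =
\begin{pmatrix}
D^m & \kappa \theta D^m - D^m \theta \\ 0 & \kappa D^m
\end{pmatrix}
\end{equation}
is a recursion operator with local coefficients. Every rational
function of $\mathcal{R}$ over $k_0$ is then a recursion operator
too. There are no others. Indeed, by \eqref{root} we have
$\alpha_j = \beta_j = 0$ unless $m$ divides $j$, and
$\beta_j = \kappa^{j/m} \alpha_j$ otherwise. Thus $\alpha = g(D^m)$
and $\beta = g ( \kappa D^m )$ for a Laurent series $g$ over $k_0$.
Since $\alpha$ is rational, (I) applied over $k_0$ shows that $g$ is
a rational function, and $R = g ( \mathcal{R} )$.

We have proved the main result of the paper. \emph{For any system
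\eqref{sys} with $ab(a-b) \neq 0$ and any coefficient field
$\mathcal{F}$, exactly one of the following holds, where $Q_s$ is
defined by \eqref{Q}.}
\begin{itemize}
\item[(A)] \emph{$Q_s = 1$ for all $s \geq 1$. Equivalently, a
substitution $\tilde u = u_n - f(v,v_1,\dotsc)$ with polynomial $f$
leads to the linear system $\tilde u_t = a \tilde u_n$,
$v_t = b v_n$. The recursion operators are the matrices \eqref{R},
where $\alpha$ and $\beta$ are arbitrary rational solutions of
\eqref{ab}.}
\item[(B)] \emph{$Q_s = 1$ for all $s \geq 2$, and $Q_1$ has the
form \eqref{Q1}. The recursion operators form the field
$k_0 ( \mathcal{R} )$ generated by the operator \eqref{gen} of order
$m$.}
\item[(C)] \emph{The conditions in {\upshape (A)} and {\upshape (B)}
both fail. All the recursion operators are constant.}
\end{itemize}

\section{Other definitions} \label{sD}

Let us check that the negative answer in case (C) does not depend on
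our choice of definition.

Smooth functions do not form a field. However, their Taylor series
at a fixed point, in local and nonlocal variables, belong to an
integral domain on which $D$ and $D_t$ act, and we can take its
field of fractions as $\mathcal{F}$. Doing this at every point, we
see that in case (C) a recursion operator with smooth coefficients
is also constant.

Guthrie \cite{Gut} and Marvan \cite{Mar} define a recursion operator
as a correspondence $\mathbf{U} \mapsto \tilde{\mathbf{U}}$ between
solutions of $D_t \mathbf{U} = F \mathbf{U}$, given by
\begin{equation}
\label{gut}
D W = X W + Y \mathbf{U} , \qquad
D_t W = X' W + Y' \mathbf{U} , \qquad
\tilde{\mathbf{U}} = C W + C' \mathbf{U} .
\end{equation}
Here $W$ is a finite column, $X,X',C$ are matrices of functions on a
covering, and $Y,Y',C'$ are matrix differential operators. The first
two equations must be compatible, and
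$D_t \tilde{\mathbf{U}} = F \tilde{\mathbf{U}}$ must hold,
identically in $W$ and the $x$-derivatives of $\mathbf{U}$. The
associated series $R = C' + C ( D - X )^{-1} Y$ is rational. To see
that it satisfies \eqref{rec}, let the time derivative act on
two-column matrices of series by $A \mapsto D_t (A) + A F$. Then the
unit matrix solves the linearized system. With this $\mathbf{U}$,
the matrix $W = ( D - X )^{-1} Y$ solves the first equation in
\eqref{gut}. By compatibility, its discrepancy in the second one is
annihilated by $D - X$, and hence is zero. So
$\tilde{\mathbf{U}} = R$ solves the linearized system, which is
\eqref{rec}. In case (C), therefore, the series of any operator
\eqref{gut} is constant.

Finally, one may drop \eqref{rec} and require only that $R$ produce
members of a hierarchy from each other. Let
$R = M N^{-1} = \tilde N^{-1} \tilde M$ have local coefficients. We
say that $R$ takes $H$ to $\tilde H$ if
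$\tilde N \tilde H = \tilde M H$; this is so, in particular, if
$H = N \sigma$ and $\tilde H = M \sigma$ for some $\sigma$. Suppose
that, for infinitely many $j$, $R$ takes a symmetry of the form
\begin{equation}
\label{Hj}
H_j =
\begin{pmatrix}
a_j u_j + f_j ( v, v_1, \dotsc ) \\ b_j v_j
\end{pmatrix}
, \qquad a_j b_j \neq 0 ,
\end{equation}
to some symmetry $\tilde H_j$, local or not. Differentiation of
$\tilde N \tilde H_j = \tilde M H_j$ with respect to $t$ gives
$( D_t (\tilde N) + \tilde N F ) \tilde H_j =
( D_t (\tilde M) + \tilde M F ) H_j$. Choose a scalar differential
operator $Y \neq 0$ such that
$Z = Y ( D_t (\tilde N) + \tilde N F ) \tilde N^{-1}$ is a
differential operator. Eliminating $\tilde H_j$, we find that all
these $H_j$ are annihilated by the differential operator
\begin{equation}
\label{ann}
Y \left( D_t (\tilde M) + \tilde M F \right) - Z \tilde M
= Y \tilde N \left( D_t (R) - [ F , R ] \right) .
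\end{equation}
Its coefficients involve only finitely many $u_i$ and $v_i$. For
large $j$, the terms with the highest derivative of $u$ show that
its first column is zero, and then those with the highest derivative
of $v$ show that its second column is zero. Thus $R$ satisfies
\eqref{rec}. \emph{In case {\upshape (C)}, no nonconstant rational
operator with local coefficients takes infinitely many symmetries
\eqref{Hj} to symmetries.}

\section{Bakirov systems} \label{sB}

The best known members of the class \eqref{sys} are
\begin{equation}
\label{Bn}
\mathcal{B}_n [a] : \qquad u_t = a u_n + v^2 , \qquad v_t = v_n ,
\qquad a \neq 0 .
\end{equation}
Bakirov's original example \cite{Bak} is $\mathcal{B}_4 [5]$, which
has only one higher symmetry \cite{BSW1}. Bilge \cite{Bil} computed
a formal recursion operator for it but found no closed form, and it
was asked in \cite{Sak11} whether a recursion operator can be
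obtained from its zero-curvature representation. The systems
\eqref{Bn} with infinitely many symmetries were listed in
\cite{BSW2}. The list contains all $\mathcal{B}_2 [a]$, whose
symmetries are generated there by a recurrence involving two
preceding members.

For \eqref{Bn} we have $L_1 = 2$, and all other $L_s$ vanish. Let
$a \neq 1$. Then $Q_1$ is proportional to $G_1$ for even $n$ and to
$G_1 / \zeta$ for odd $n$. Case (A) never occurs, and case (B)
requires $\deg Q_1 = 2$, that is, $n=2$ or $n=3$. For these two
values,
\begin{equation}
\label{Q23}
Q_1 = \xi^2 - \frac{2a}{1-a} \, \xi \eta + \eta^2 , \qquad
Q_1 = \xi^2 - \frac{1+2a}{1-a} \, \xi \eta + \eta^2 ,
\end{equation}
respectively. Consequently, \emph{for $a \neq 0, 1$ the system
$\mathcal{B}_n [a]$ has a nonconstant recursion operator if and only
if}
\begin{equation}
\label{list}
n = 2 , \quad a = \frac{\cos \varphi}{1 + \cos \varphi} ,
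\qquad \text{\emph{or}} \qquad
n = 3 , \quad a = \frac{2 \cos \varphi - 1}{2 \cos \varphi + 2} ,
\end{equation}
\emph{where $\varphi / \pi$ is rational and not an integer.} In
particular, Bakirov's example has none, and Bilge's series cannot be
written in the form \eqref{quo}.

For $n=2$, the generator \eqref{gen} is a differential operator, so
it produces local symmetries of unbounded order from $(u_1,v_1)$.
The systems $\mathcal{B}_2 [-1]$ and $\mathcal{B}_2 [\frac13]$, with
$m=3$ and $m=6$, have the generators
\begin{gather}
\begin{pmatrix}
D^3 & - 2 v D - v_1 \\ 0 & - D^3
\end{pmatrix}
, \qquad
\begin{pmatrix}
D^6 & - 3 A \\ 0 & - 27 D^6
\end{pmatrix}
, \label{ex} \\
A = D^4 \circ v + 3 D^3 \circ v D + 6 D^2 \circ v D^2
+ 9 D \circ v D^3 + 9 v D^4 . \notag
\end{gather}

It remains to consider $a=1$. Now $G_1 = - n \xi \eta Q$ for even
$n$ and $G_1 = - n \xi \eta \zeta Q$ for odd $n$, where $Q$ is
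symmetric, monic in $\eta$, and not divisible by $\xi$, $\eta$ or
$\zeta$. We adjoin to $\mathcal{F}$ a potential $y$, with $y_x = v$
and $y_t = y_n$, and write the symbols in terms of $y$ instead of
$v$. Then \eqref{T} holds with $\hat\theta = 2 \xi / G_1$. The
denominator of this symbol has a constant leading coefficient in
$\eta$, and $\xi$, $\eta$, $\zeta$ are nonconstant on each line of
the curve $Q=0$. Nothing else about $G_1$ was used in
Section~\ref{sP}, so (III) and (IV) hold with $Q$ in place of $G_1$
and $Q_1$. The matrix $S$ need not be diagonal now, but each of its
entries satisfies \eqref{ab} and has coefficients in $k[x]$. We have
\begin{equation}
\label{S1}
S =
\begin{pmatrix}
\alpha & \gamma \\ \delta & \beta
\end{pmatrix}
, \qquad
R =
\begin{pmatrix}
\alpha + \theta \delta &
\gamma + \theta \beta - \alpha \theta - \theta \delta \theta \\
\delta & \beta - \delta \theta
\end{pmatrix}
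.
\end{equation}

If $n=2$ or $n=3$, then $Q=1$, $\theta$ is rational, and $R$ is
rational exactly when $S$ is. A recursion operator of
$\mathcal{B}_2 [1]$ was first found by Oevel \cite{Oev}. If
$n \geq 4$, then $\theta$ is not rational. For a rational $R$, both
$\delta$ and $\theta \delta$ are rational by (II), so $\delta = 0$.
By (II) again, $\gamma$ and $\theta \beta - \alpha \theta$ are
rational separately. The terms with $\gamma$ form an ideal of
recursion operators with zero square, and modulo this ideal the
argument of Section~\ref{sC} applies to $Q$. For $n=4$ we have
$Q = \xi^2 + \frac32 \xi \eta + \eta^2$, whose roots are not
algebraic integers. For $n=5$ we have
$Q = \xi^2 + \xi \eta + \eta^2$, which is \eqref{Q1} with $m=3$ and
$\kappa = -1$. For $n \geq 6$, the degree of $Q$ is at least $4$.
Hence, \emph{modulo the nilpotent ideal, the recursion operators of
$\mathcal{B}_5 [1]$ form the field $k_0 ( \mathcal{R} )$, and those
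of $\mathcal{B}_n [1]$ with $n=4$ or $n \geq 6$ are constant.} The
coefficients of $\mathcal{R}$ involve $y$, while those of
$\mathcal{R}^2$ are local, because $\xi$ divides
$\eta^6 - \zeta^6$.

\section{Foursov--Burgers system} \label{sF}

The classification also applies to the non-triangular system
\begin{equation}
\label{fou}
\begin{split}
w_t & = w_{xx} + 8 w w_x + ( 2 - 4 \varepsilon ) z z_x , \\
z_t & = ( 1 - 2 \varepsilon ) z_{xx} - 4 \varepsilon z w_x
+ ( 4 - 8 \varepsilon ) w z_x - ( 4 + 8 \varepsilon ) w^2 z
- ( 2 - 4 \varepsilon ) z^3
\end{split}
\end{equation}
of Foursov \cite{Fou}. Sergyeyev \cite{Ser08} constructed infinitely
many local symmetries of \eqref{fou}. He noted that recursion
operators are available for $\varepsilon = 0$ and
$\varepsilon = \frac12$, and conjectured that in general no
recursion operator of a standard form reproduces even a part of this
hierarchy, for \eqref{fou} as well as for $\mathcal{B}_2 [a]$.

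Let $\varepsilon \neq 0, \frac12$. The substitution
$w = u_x / (4u)$, $z = - v / ( 2 \sqrt{u} )$ maps the system
\eqref{sys} with $n=2$, $a=1$, $b = 1 - 2 \varepsilon$ and
$K = b v^2$ to \eqref{fou} \cite{TW,Ser08}. Its Fr\'echet derivative
\begin{equation}
\label{Phi}
\Phi =
\begin{pmatrix}
\frac14 D & 0 \\ - \frac12 z & - \frac12
\end{pmatrix}
\diag \left( u^{-1} , u^{-1/2} \right)
\end{equation}
has a rational inverse and intertwines the two linearized systems.
After $\sqrt{u}$ is adjoined to the coefficient field,
$R \mapsto \Phi R \Phi^{-1}$ is therefore a bijection between their
recursion operators. Here
$Q_1 = \xi^2 + \varepsilon^{-1} \xi \eta + \eta^2$. In case (B), the
coefficients of $\Phi \mathcal{R} \Phi^{-1}$ are expressed through
$u_i / u$ and $v_i / \sqrt{u}$, so they are local in $w$ and $z$. We
conclude that \emph{for $\varepsilon \neq 0, \frac12$ the system
\eqref{fou} has a nonconstant recursion operator if and only if}
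\begin{equation}
\label{eps}
\varepsilon = - \frac{1}{2 \cos \varphi} , \qquad
\varphi / \pi \in \mathbb{Q} \setminus \mathbb{Z} .
\end{equation}

The hierarchy of \cite{Ser08} is the image under $\Phi$ of
symmetries \eqref{Hj} with $a_j / b_j = ( 1 + r^j ) / ( 1 + r )^j$,
where $r$ is a root of $Q_1 ( r , 1 )$. These ratios are all nonzero
unless \eqref{eps} holds. By Section~\ref{sD}, Sergyeyev's
conjecture is thus true for rational operators outside the countable
set \eqref{eps}. It fails on this set, which is dense in the real
half-lines $| \varepsilon | > \frac12$. For example, the second
operator in \eqref{ex} corresponds to $\varepsilon = -1$.

\section{Ibragimov--Shabat system} \label{sI}

We come to the system \cite{IS}
\begin{equation}
\label{is}
u_t = u_{xx} + \tfrac12 v^2 , \qquad v_t = 2 v_{xx} .
\end{equation}
Exercise 5.16(a) of \cite{Olv} asks for its recursion operator. In
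\cite{Sak03}, Sakovich gave the formal recursion operator
\begin{equation}
\label{for}
\begin{pmatrix}
D & d \\ 0 & 2 D
\end{pmatrix}
, \qquad d = \sum_{i \geq 0} v_i D^{-i-1} ,
\end{equation}
asked how it could be summed or applied to local expressions, and
conjectured that \eqref{is} has no recursion operator \eqref{quo}
with local coefficients. In \cite{Sak23} he represented the
hierarchy of \eqref{is} by products of operators and observed that
the resulting operators connecting consecutive members are all
different. This leaves room for some other operator connecting all
the members, since an operator is not determined by its value on one
symmetry.

For \eqref{is} we have $L_1 = 1$ and $Q_1 = G_1 = ( \xi - \eta )^2$.
This is case (C), and the conjecture follows in a stronger form.
\emph{All recursion operators of \eqref{is} are constant, even if
their coefficients may depend on $x$, $t$ and nonlocal variables,
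and no nonconstant rational operator with local coefficients takes
infinitely many members of its hierarchy to symmetries.} For the
particular series \eqref{for} the obstruction is easy to see:
$\hat d = 1 / ( \eta - \xi )$, and the matrix
$h_{ij} (d) = 2^i v_{i+j}$ has infinite rank.

Nevertheless, \eqref{for} does have a closed form. Let all the
functions below be smooth and, together with their derivatives,
rapidly decreasing in $x$, locally uniformly in $t$. Define
\begin{equation}
\label{J}
J ( v , V ) = \frac12 \int_{-\infty}^{\infty} \sgn (\sigma) \,
v ( x + \sigma ) \, V ( x - \sigma ) \, d \sigma .
\end{equation}
This bilinear operation is skew-symmetric, and $D$ and $D_t$ act on
it by the Leibniz rule. Integrating the $\sigma$-derivative of
$v ( x + \sigma ) V ( x - \sigma )$ over the two half-lines, we find
that
\begin{equation}
\label{Jid}
J ( v , V_x ) - J ( v_x , V ) = v V .
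\end{equation}
Iteration of \eqref{Jid} gives
\begin{equation}
\label{Jexp}
J ( v , V ) = \sum_{i=0}^{j-1} v_i D^{-i-1} V
+ J \left( v_j , D^{-j} V \right)
\end{equation}
whenever $V$ is the $j$th derivative of a rapidly decreasing
function. So $d$ is the expansion of $J ( v , \cdot )$, and we are
led to the operator
\begin{equation}
\label{RJ}
R
\begin{pmatrix}
U \\ V
\end{pmatrix}
=
\begin{pmatrix}
U_x + J ( v , V ) \\ 2 V_x
\end{pmatrix}
.
\end{equation}

Let $U_t = U_{xx} + v V$ and $V_t = 2 V_{xx}$, which is the
linearization of \eqref{is}. Using \eqref{Jid} twice, we obtain
\begin{equation}
\label{Jt}
\begin{split}
\left( D_t - D^2 \right) J ( v , V )
& = J ( v_{xx} , V ) - 2 J ( v_x , V_x ) + J ( v , V_{xx} ) \\
& = v V_x - v_x V .
\end{split}
\end{equation}
Hence $( D_t - D^2 ) ( U_x + J ( v , V ) ) = 2 v V_x$, and
\eqref{RJ} solves the linearized system again. Next, for vectors $X$
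and $Y$ with second components $V$ and $W$, the derivative of $R$ in
the direction $X$ acts by $R'[X] Y = ( J ( V , W ) , 0 )^T$.
Therefore
\begin{equation}
\label{her}
R' [ R X ] Y - R R' [X] Y =
\begin{pmatrix}
2 J ( V_x , W ) - D J ( V , W ) \\ 0
\end{pmatrix}
=
\begin{pmatrix}
- V W \\ 0
\end{pmatrix}
.
\end{equation}
This is symmetric in $X$ and $Y$, which means that $R$ is hereditary
in the sense of \cite{Fuc}. Finally, \eqref{Jexp} with $V = v_j$ and
the skew-symmetry of $J$ give the local expression
\begin{equation}
\label{Jloc}
J ( v , v_j ) = \frac12 \sum_{i=0}^{j-1} v_i v_{j-1-i} .
\end{equation}
Starting from $H_1 = ( u_1 , v_1 )^T$, we thus get the local
symmetries
\begin{equation}
\label{hier}
H_j = R^{j-1} H_1 =
\begin{pmatrix}
u_j + f_j \\ 2^{j-1} v_j
\end{pmatrix}
, \qquad
f_{j+1} = D f_j + 2^{j-2} \sum_{i=0}^{j-1} v_i v_{j-1-i} ,
\end{equation}
with $f_1 = 0$, $f_2 = \frac12 v^2$, $f_3 = 3 v v_1$, and so on.
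\emph{The hierarchy of \eqref{is} is generated, one symmetry at a
time, by the hereditary integral operator \eqref{RJ}, although no
rational operator with local coefficients generates it.}

\end{document}
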